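\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}
\renewcommand{\proofname}{\normalfont\bfseries Proof}

\def\U{{\mathcal U}}
\def\Ad{{\mathcal{A}d_{0}}}
\def\a{{\mathfrak a}}
\def\b{{\mathfrak b}}
\def\c{{\mathfrak c}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\k{{\mathfrak k}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\s{{\mathfrak s}}
\def\z{{\mathfrak z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\rk}{rk}
\def\tind{\widetilde{\mathrm{ind}}}

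\title{The Dixmier map for solvable super Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the Dixmier map for every finite dimensional solvable super Lie algebra $\g$ over an algebraically closed field of characteristic zero. Twisted induction from any polarization at $\lambda\in\g_0^*$ gives a (graded) primitive ideal $I(\lambda)$ that depends only on $\lambda$, and the resulting map
\[ I:\g_0^*/\Ad\longrightarrow\Prim(\U(\g)) \]
is a bijection. Such a map was known for nilpotent $\g$, and a less explicit bijection was known for completely solvable $\g$. We also show that Mathieu's bicontinuity theorem fails for super Lie algebras: the two spaces need not be homeomorphic at all. However, $I$ is always a homeomorphism on each piece of an explicit finite stratification, and it extends to a parametrization of the prime ideals.
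\end{abstract}

\section*{Introduction}

Let $\g$ be a finite dimensional solvable super Lie algebra over an algebraically closed field $k$ of characteristic $0$. The purpose of this article is to classify the (graded) primitive ideals of $\U(\g)$ by the orbit method, with no further hypothesis on $\g$. Given $\lambda\in\g_0^*$ and a polarization $\h$ of $\g$ at $\lambda$, consider the $\g$-module induced from the character
\[ x\longmapsto\lambda(x)+\tfrac12\str_{\g/\h}(\ad x) \]
of $\h$. We prove that this module is simple for a suitable $\h$ (Theorem \ref{teo:simple}), and that its annihilator $I(\lambda)$ is the same for all $\h$ (Theorem \ref{teo:indep}). Every primitive ideal arises in this way (Theorem \ref{teo:surj}), and $I(\lambda)=I(\mu)$ exactly when $\lambda$ and $\mu$ are conjugate under the adjoint algebraic group $\Ad$ of $\g_0$ (Theorem \ref{teo:bij}). Thus we obtain a bijection
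\[ I:\g_0^*/\Ad\longrightarrow\Prim(\U(\g)). \]
Along the way we compute the minimal primes over $I(\lambda)\cap\U(\g_0)$ (Proposition \ref{prop:res}).

For solvable Lie algebras, O. Mathieu \cite{Mat91} proved that $I$ is a homeomorphism. This does not extend to the super case. There is a $\g$ of super dimension $(3,2)$ for which no homeomorphism between the two spaces exists (Example \ref{ex:counter}). To see what remains true, we stratify $\g_0^*$ by the ranks of the form $\lambda([\,,])$ on the terms of a $\g_0$-stable flag of $\g_1$. Then $I$ is a homeomorphism on each stratum (Corollary \ref{coro:strata}), and the prime ideals of $\U(\g)$ are parametrized by the irreducible closed $\Ad$-stable subsets of $\g_0^*$ (Corollary \ref{coro:spec}). Both facts follow from Theorem \ref{teo:closure}, which describes how closures pass from one stratum to another, with shifts by half-sums of weights of $\g_1$. That theorem is an exact criterion except in one configuration of ranks. There it gives only a necessary condition, so we do not obtain a closed formula for the whole topology.

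Let us compare with earlier work. E. Herscovich \cite{Her10} constructed the Dixmier map for nilpotent $\g$. In that case the supertrace above vanishes and our map is his. He reports that M. Duflo had obtained similar results, which were not published. E. Letzter \cite{Let92} had earlier found a bijection between $\Prim(\U(\g))$ and $\Prim(\U(\g_0))$ for completely solvable $\g$, by ring theoretic methods. In contrast with Lie algebras, this is a real restriction: the semidirect product of $\mathfrak{gl}(1|1)$ with its standard module is solvable but not completely solvable. For general solvable $\g$, A. Sergeev \cite{Ser99}, correcting a statement of V. Kac \cite{Kac77}, classified the finite dimensional simple modules using the same twist as ours. This is the case $\lambda([\g_0,\g_0])=0$. We know of no earlier classification of all the primitive ideals for solvable $\g$. The existence of polarizations is stated in \cite{Her10}, where it is also credited to Duflo. The argument in the arXiv version treats the form on $\g_1$ as $\g_0$-invariant, which it need not be, so we give a full proof.

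Our induction on abelian ideals follows J. Dixmier \cite[Ch.~6]{Dix96}. Minimal ideals of $\g$ can now have large dimension, so in Proposition \ref{prop:fourier} we replace his low dimensional computation by a Fourier transform in a Weyl--Clifford algebra. Injectivity comes from the observation that the orbits attached to $I(\lambda)\cap\U(\g_0)$ form a symmetric configuration centered at the orbit of $\lambda$. The only deep result we use is the theory of the Dixmier map for $\g_0$ (Theorem \ref{teo:even}).

Section \ref{sec:gen} collects generalities on induction, orbits and restriction to $\g_0$. Section \ref{sec:pol} deals with polarizations and abelian ideals. We prove the classification in Section \ref{sec:dix} and study the topology in Section \ref{sec:top}.

\section{Generalities on super Lie algebras}\label{sec:gen}

Throughout, $k$ and $\g$ are as in the introduction. Subspaces, ideals and modules are graded, and the words simple, prime and primitive have their graded meaning. We do not distinguish a module from its parity change, since both have the same annihilator. We call $\a$ \emph{abelian} if $[\a,\a]=0$. Elements of $\g_0^*$ are extended by zero on $\g_1$. A \emph{character} of $\g$ is an element $\chi\in\g_0^*$ with $\chi([\g,\g])=0$. The annihilator of $M\otimes\chi$ is the image of that of $M$ under the automorphism of $\U(\g)$ given by $x\mapsto x-\chi(x)$. We write $R=\U(\g_0)$, and $X$ for the space of characters of $\g_0$.

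\subsection{Twisted induction}

For a subalgebra $\h\subseteq\g$, the formula $\theta_{\g,\h}(x)=\frac12\str_{\g/\h}(\ad x)$ defines a character of $\h$. It vanishes on every ideal of $\g$ contained in $\h$. For an $\h$-module $W$ we set
\[ \tind(W,\g)=\U(\g)\otimes_{\U(\h)}(W\otimes\theta_{\g,\h}). \]
This functor is exact and transitive, and it commutes with tensoring by a character of $\g$. By the PBW theorem, the annihilator of $\U(\g)\otimes_{\U(\h)}W$ is the largest ideal contained in $\U(\g)\Ann(W)$. Hence
\begin{equation}\label{eq:ann}
\Ann W\subseteq\Ann W'\ \Longrightarrow\ \Ann\tind(W,\g)\subseteq\Ann\tind(W',\g),
\end{equation}
and likewise for ordinary induction.

For $\lambda\in\g_0^*$, let $\g^\lambda$ be the kernel of the form $\lambda([\,,])$ on $\g$. A \emph{polarization} at $\lambda$ is a subalgebra that is a maximal totally isotropic subspace for this form. All maximal totally isotropic subspaces contain $\g^\lambda$ and have the same super dimension.

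\subsection{Coadjoint orbits}

We shall use the following classical theorem, due to Dixmier, Conze, Duflo, Rentschler and Mathieu. The orbit space has the quotient of the Zariski topology, and $\Prim$ has the Jacobson topology.

\begin{teo}[{\cite[Ch.~6]{Dix96}, \cite{Mat91}}]\label{teo:even}
Let $\lambda\in\g_0^*$ and let $\mathfrak p$ be a polarization of the solvable Lie algebra $\g_0$ at $\lambda$. The annihilator $I_0(\lambda)$ of $\tind(\lambda|_{\mathfrak p},\g_0)$ is primitive and independent of $\mathfrak p$. The map $I_0$ induces a homeomorphism $\g_0^*/\Ad\to\Prim(R)$.
\end{teo}

Let $G$ be the smallest algebraic subgroup of $\mathrm{Aut}(\g)$ whose Lie algebra contains $\ad\g_0$. It is connected and its image in $\mathrm{Aut}(\g_0)$ is $\Ad$, so both groups have the same orbits on $\g_0^*$. By minimality, $G$ preserves the ideals of $\U(\g)$ and the $\g_0$-submodules of $\g_1$, and it fixes $X$ pointwise. Put
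\[ X_\lambda=\{\chi\in X:\lambda+\chi\in G\lambda\}. \]
This set does not change when $\lambda$ is conjugated by $G$ or translated by $X$.

\begin{lema}\label{lema:center}
\begin{itemize}
\item[(i)] $X_\lambda$ is a linear subspace of $X$. It contains every $\chi\in X$ vanishing on $\g_0^\lambda$.
\item[(ii)] Let $A,B\subseteq X$ be finite nonempty sets with $A=-A$ and $B=-B$. If $G\lambda+A=G\mu+B$, then $\mu\in G\lambda$, and $A$ and $B$ have the same image in $X/X_\lambda$.
\end{itemize}
\end{lema}
\begin{proof}
(i) Let $H\subseteq G$ be the stabilizer of the class of $\lambda$ in $\g_0^*/X$. The map $g\mapsto g\lambda-\lambda$ is a morphism of algebraic groups $H\to X$. Its image $X_\lambda$ is a closed subgroup, hence a subspace. If $\chi\in X$ vanishes on $\g_0^\lambda$, then $\chi=x\cdot\lambda$ for some $x\in\g_0$. Then $\ad x\in\mathrm{Lie}(H)$, so $\chi$ lies in the image of the differential, which is $X_\lambda$.

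(ii) After conjugating $\mu$, we have $\mu=\lambda+\chi$ with $\chi\in X$. In $X/X_\lambda$ the hypothesis reads $\bar A=\bar\chi+\bar B$. Changing signs gives $\bar A=-\bar\chi+\bar B$. So the finite set $\bar B$ is stable under translation by $2\bar\chi$, and $\bar\chi=0$.
\end{proof}

\subsection{Restriction to the even part}

The next two lemmas are of a standard kind (cf.\ \cite[\S5]{Mus04} and \cite{Let89}).

\begin{lema}\label{lema:filt}
Let $W$ be a module over a subalgebra $\h$. As a $\g_0$-module, $\U(\g)\otimes_{\U(\h)}W$ has a finite filtration with factors $R\otimes_{\U(\h_0)}(\Lambda^p(\g_1/\h_1)\otimes W)$, for $p\geq0$.
\end{lema}
\begin{proof}
Let $M_p$ be the $\g_0$-submodule generated by the elements $y_1\cdots y_i\otimes w$ with $i\leq p$ and $y_l\in\g_1$. Modulo $M_{p-1}$, the element $y_1\cdots y_p\otimes w$ is alternating in the $y_l$, and it vanishes if one of them lies in $\h_1$. This gives a surjection from the stated module onto $M_p/M_{p-1}$, which is bijective by the PBW theorem.
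\end{proof}

Take $\h=\g_0$ and apply Lie's theorem. For every $\g_0$-module $L$, we see that $\U(\g)\otimes_RL$ has a finite filtration over $\g_0$ with factors $L\otimes\chi$, $\chi\in X$.

\begin{lema}\label{lema:finite}
Let $M$ be a simple $\g$-module.
\begin{itemize}
\item[(i)] $M$ has finite length over $\g_0$. Hence it is a quotient of $\U(\g)\otimes_RL$ for some simple $\g_0$-module $L$.
\item[(ii)] If $L'$ is a simple $\g_0$-module with $\Ann L'=\Ann L$, then some composition factor of $\U(\g)\otimes_RL'$ has the same annihilator as $M$.
\end{itemize}
\end{lema}
\begin{proof}
(i) Since $M$ is finitely generated over $R$, it has a simple quotient $L_1$ over $R$, and so it embeds in $\Hom_R(\U(\g),L_1)$. The $R$-bimodule $\U(\g)$ has a finite filtration whose factors $Ru$ are free on the left, with $[x,u]=\chi(x)u$ for $x\in\g_0$ and some $\chi\in X$. Hence $\Hom_R(\U(\g),L_1)$ has a finite filtration with simple factors $L_1\otimes(-\chi)$.

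(ii) Put $P=\Ann M$. By \eqref{eq:ann}, $P$ contains the annihilator of the finite length module $\U(\g)\otimes_RL'$. Being prime, it contains the annihilator $P'$ of a composition factor $M'$. All composition factors of $M$ and $M'$ over $R$ have as annihilators images of $\Ann L$ under automorphisms of $R$. Gelfand--Kirillov dimension is exact on finitely generated $R$-modules and is unchanged by finite ring extensions \cite[Chs.~5 and 7]{KL00}. So $\U(\g)/P$ and $\U(\g)/P'$ both have the same dimension as $R/\Ann L$.

The noetherian ring $\U(\g)/P'$ is semiprime in the ungraded sense, because its nilradical is graded. If $P\neq P'$, then $P/P'$ has zero annihilator, so it contains a regular element by Goldie's theorem. The dimension would then drop \cite[Prop.~3.15]{KL00}. Hence $P=P'$.
\end{proof}

\section{Polarizations}\label{sec:pol}

In this section we set up the induction on abelian ideals, and we show that a polarization can be moved so as to contain such an ideal without changing the induced annihilator.

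\subsection{Abelian ideals}

Fix $\lambda\in\g_0^*$ and an abelian ideal $\a$. Then
\[ \g'=\a^\lambda=\{x\in\g:\lambda([x,\a])=0\} \]
is a subalgebra containing $\a$, and it depends only on $\lambda|_\a$.

\begin{lema}\label{lema:move}
\begin{itemize}
\item[(i)] The polarizations of $\g'$ at $\lambda|_{\g'}$ are the polarizations of $\g$ at $\lambda$ that contain $\a$.
\item[(ii)] If $\h$ is a polarization of $\g$ at $\lambda$, then so is $\h'=(\h\cap\g')+\a$, and $\lambda([\,,])$ induces a perfect pairing between $\h/(\h\cap\g')$ and $\a/(\a\cap\h)$.
\end{itemize}
\end{lema}
\begin{proof}
The ideal $\a$ lies in the kernel of the form on $\g'$, and every totally isotropic subspace containing $\a$ lies in $\g'$. This proves (i). If a homogeneous $a\in\a$ is orthogonal to $\h$, then $\h+ka$ is totally isotropic, so $a\in\h$. Thus the pairing is perfect. It follows that the totally isotropic subalgebra $\h'$ has the same super dimension as $\h$.
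\end{proof}

We say that a vector $v$ of a module has \emph{type} $\lambda$ if $av=\lambda(a)v$ for all $a\in\a$. In any $\g'$-module, the vectors of type $\lambda$ form a submodule. A module has type $\lambda$ if all its vectors do. The next lemma is a super form of Blattner's criterion (cf.\ \cite[\S5.3]{Dix96}, \cite{Her10}).

\begin{lema}\label{lema:mackey}
If $W$ is a simple $\g'$-module of type $\lambda$, then $\tind(W,\g)$ is simple. Conversely, every simple $\g$-module with a nonzero vector of type $\lambda$ is of this form.
\end{lema}
\begin{proof}
Since $\theta_{\g,\g'}$ vanishes on $\a$, we may use ordinary induction. Let $W$ be any $\g'$-module of type $\lambda$. The usual filtration of $\U(\g)\otimes_{\U(\g')}W$ has associated graded space $\mathrm{Sym}(\g/\g')\otimes W$. For homogeneous $a\in\a$, the operator $a-\lambda(a)$ lowers the filtration by one. On the graded space it induces the derivation of $\mathrm{Sym}(\g/\g')$ sending $x$ to $\lambda([a,x])$. Every homogeneous linear form on $\g/\g'$ arises in this way. In characteristic zero, no nonzero element of positive degree is killed by all these derivations. Hence every nonzero submodule meets $W$, and the first claim follows.

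For the converse, let $W$ be the space of vectors of type $\lambda$ in a simple module $M$. The natural map $\U(\g)\otimes_{\U(\g')}W\to M$ is onto. Its kernel does not meet $W$, so it is zero. Then $W$ is simple, because induction is exact and faithful.
\end{proof}

The following lemma ends the induction. Its first step is a variant of a result of Duflo on invariant forms \cite[\S5]{BBB07}.

\begin{lema}\label{lema:terminal}
Suppose that every abelian ideal of $\g$ is central, and that the center $\z$ is even and of dimension at most one. Then $\g$ is $0$, or $kz$, or $kz\oplus kc$, where $z$ is even and central, $c$ is odd and $[c,c]=z$.
\end{lema}
\begin{proof}
Assume $\g\neq0$. By solvability, $\z=kz\neq0$. Let $V=\b/\z$ be a minimal ideal of $\g/\z$, if there is one. It is abelian, while $\b$ is not. So the bracket $V\times V\to kz$ is a nonzero invariant form, and it is nondegenerate because $V$ is simple.

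We claim that the image $\bar\g$ of $\g$ in $\mathfrak{gl}(V)$ is zero. Let $\c$ be an abelian ideal of $\bar\g$ and let $a\in\c_0$. Since $\ad a$ is nilpotent on $\bar\g$, the generalized eigenspaces of $a$ in $V$ are submodules. So $a$ has a single eigenvalue, which is zero because $a$ preserves a nondegenerate form. The odd elements of $\c$ have square zero. Thus $\c$ is spanned by supercommuting nilpotent operators, and their common kernel is a nonzero submodule of $V$. Hence $\c=0$, and the claim follows from solvability.

So $V$ is one-dimensional, and it is odd because it carries a nondegenerate form. That is, $\b=kz\oplus kc$ with $[c,c]=z$ and $[\g,c]\subseteq kz$. The centralizer $\m$ of $c$ is an ideal, and $\g=\m\oplus kc$. If $\m\neq\z$, the same argument gives an odd $c'\in\m$ with $[c',c']=z$ and $[\g,c']\subseteq kz$. Then $z$ and $c+\sqrt{-1}\,c'$ span an abelian ideal that is not contained in $\z$, a contradiction.
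\end{proof}

Consequently, for every $\lambda\in\g_0^*$ at least one of the following holds.
\begin{itemize}
\item[(A)] $\lambda$ vanishes on a nonzero ideal of $\g$.
\item[(B)] There is an abelian ideal $\a$ with $\a^\lambda\neq\g$.
\item[(C)] $\g=0$, or $\g$ is one of the other algebras in Lemma \ref{lema:terminal} and $\lambda(z)\neq0$.
\end{itemize}
Indeed, if (A) and (B) fail, then the ideals $\z\cap\ker\lambda$ and $[\g,\a]$, for $\a$ an abelian ideal, lie in $\ker\lambda$ and so vanish.

In case (A), the ideal lies in every polarization and kills the corresponding induced module. Polarizations and twisted induced modules of $\g$ then correspond to those of the quotient. In case (C), the only polarization is $\g_0$. The induced module is simple, because it is one-dimensional or has a basis $v,cv$ with $c$ acting invertibly.

\subsection{Change of polarization}

\begin{prop}\label{prop:fourier}
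In the notation of Lemma \ref{lema:move}, the modules $\tind(\lambda|_\h,\g)$ and $\tind(\lambda|_{\h'},\g)$ have the same annihilator.
\end{prop}
\begin{proof}
Both polarizations lie in the subalgebra $\n=\h+\a$. By \eqref{eq:ann} and transitivity, it suffices to compare $M=\tind(\lambda|_\h,\n)$ and $M'=\tind(\lambda|_{\h'},\n)$. Put $\s=\h\cap\g'$, $V=\a/(\a\cap\h)\simeq\n/\h$ and $\theta=\theta_{\n,\h}$. We have $\n/\h'\simeq\h/\s$. The pairing of $\h/\s$ with $V$ is $\s$-invariant, since $\lambda([\s,\a])=0$. Therefore
\begin{equation}\label{eq:theta}
\theta_{\n,\h'}|_\s=-\theta|_\s,\qquad\theta_{\n,\h'}|_\a=0.
\end{equation}

Choose homogeneous $a_1,\dots,a_m\in\a$ projecting to a basis of $V$, and let $t_i=a_i-\lambda(a_i)$. By the PBW theorem, $M$ is identified with the free supercommutative algebra on the $t_i$. Let $D$ be the algebra of operators on $M$ generated by the $t_i$ and the left derivatives $\partial_i$. It is a matrix algebra over a Weyl algebra, so it is simple. For $a\in\a$, let $\bar a$ be the linear combination of the $t_i$ given by the class of $a$ in $V$. The action of $\n$ on $M$ is a morphism $\pi:\U(\n)\to D$, given for $a\in\a$ and $h\in\h$ by
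\[ \pi(a)=\lambda(a)+\bar a,\qquad
\pi(h)=\lambda(h)+\theta(h)+\sum_i\Big(\lambda([h,a_i])+\overline{[h,a_i]}\Big)\partial_i . \]

Now consider the $D$-module $\Delta=D/\sum_iDt_i$, with generator $\delta$. The monomials in the $\partial_i$, applied to $\delta$, form a basis of $\Delta$. We have $t_j\partial_i\delta=0$ for $j\neq i$, and $t_i\partial_i\delta=-(-1)^{|a_i|}\delta$. Hence $\pi(a)\delta=\lambda(a)\delta$ for $a\in\a$, and for $s\in\s$,
\[ \pi(s)\delta=\big(\lambda(s)+\theta(s)-\str_V(\ad s)\big)\delta=\big(\lambda(s)-\theta(s)\big)\delta . \]
By \eqref{eq:theta}, there is a morphism of $\n$-modules $M'\to\Delta$ sending the generator to $\delta$.

Choose homogeneous $h_i\in\h$ with $\lambda([h_i,a_j])$ equal to $1$ for $i=j$ and to $0$ otherwise. They project to a basis of $\n/\h'$. On $\Delta$, the operator $\pi(h_i)-\partial_i$ does not raise the degree in the $\partial_j$. So our morphism sends each PBW monomial in the $h_i$ to the corresponding monomial in the $\partial_i$ plus terms of lower degree. It is therefore bijective. Since $D$ is simple, it acts faithfully on both $M$ and $\Delta$. Thus $\Ann M=\ker\pi=\Ann M'$.
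\end{proof}

\section{The Dixmier map for solvable super Lie algebras}\label{sec:dix}

We first construct the map and prove that it is onto. We then restrict its ideals to $\U(\g_0)$ and deduce that it is injective.

\subsection{The main theorems}

\begin{teo}\label{teo:simple}
Let $\lambda\in\g_0^*$ and let $\a$ be an abelian ideal, possibly zero. There is a polarization $\h\supseteq\a$ of $\g$ at $\lambda$ such that $\tind(\lambda|_\h,\g)$ is simple.
\end{teo}
\begin{proof}
Suppose that $\g'=\a^\lambda$ has a polarization $\h$ such that $W=\tind(\lambda|_\h,\g')$ is simple. By Lemma \ref{lema:move}, $\h$ is a polarization of $\g$ containing $\a$. The generator of $W$ has type $\lambda$, so $W$ has type $\lambda$. By Lemma \ref{lema:mackey}, $\tind(\lambda|_\h,\g)\simeq\tind(W,\g)$ is simple.

It therefore suffices to prove the theorem for $\a=0$, which we do by induction on $\dim\g$. In case (A) we pass to a quotient. In case (B) we apply the previous paragraph to the ideal given there. Case (C) has already been treated.
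\end{proof}

\begin{teo}\label{teo:indep}
The annihilator of $\tind(\lambda|_\h,\g)$ is the same for all polarizations $\h$ of $\g$ at $\lambda$.
\end{teo}
\begin{proof}
We use induction on $\dim\g$. In case (A) we pass to a quotient, and in case (C) there is only one polarization. In case (B), Proposition \ref{prop:fourier} allows us to consider only polarizations containing $\a$. These are polarizations of the proper subalgebra $\a^\lambda$, so the claim follows from the inductive hypothesis and \eqref{eq:ann}.
\end{proof}

We denote this annihilator by $I(\lambda)$. It is primitive by Theorem \ref{teo:simple}. For $g\in G$, transport of structure gives $I(g\lambda)=g(I(\lambda))=I(\lambda)$. If $\chi$ is a character of $\g$, then $\lambda$ and $\lambda+\chi$ have the same polarizations, so
\begin{equation}\label{eq:twist}
\Ann M=I(\lambda)\ \Longrightarrow\ \Ann(M\otimes\chi)=I(\lambda+\chi).
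\end{equation}

\begin{teo}\label{teo:surj}
Every primitive ideal $P$ of $\U(\g)$ equals $I(\lambda)$ for some $\lambda\in\g_0^*$.
\end{teo}
\begin{proof}
We use induction on $\dim\g$, the case $\g=0$ being trivial. Dividing by the ideal $P\cap\g$, we may assume that $P\cap\g=0$.

Let $\a$ be an abelian ideal. We first show that $P$ is the annihilator of a simple module containing a common eigenvector for $\a$. Take a simple module with annihilator $P$, and take $L$ as in Lemma \ref{lema:finite}. By Theorem \ref{teo:even}, and Theorem \ref{teo:simple} applied to $\g_0$, there is a simple $\g_0$-module $L'$ with $\Ann L'=\Ann L$ which is induced from a character of a subalgebra containing $\a_0$. Then $\a_0$, and hence $\a$, acts locally finitely on $\U(\g)\otimes_RL'$. By Lemma \ref{lema:finite}, some composition factor $M$ of this module has annihilator $P$. As $\a$ is abelian, $M$ has a nonzero vector of type $\mu$ for some $\mu\in\g_0^*$.

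Suppose that for some $\a$ the subalgebra $\g'=\a^\mu$ is proper. By Lemma \ref{lema:mackey}, $M\simeq\tind(W,\g)$ with $W$ simple of type $\mu$. By induction, $\Ann W$ is the ideal attached to some $\lambda'\in(\g'_0)^*$. Choose a polarization $\h\supseteq\a$ of $\g'$ at $\lambda'$. For $a\in\a$, the element $a-\mu(a)\in\Ann W$ kills the generator of $\tind(\lambda'|_\h,\g')$, so $\lambda'(a)=\mu(a)$. Extend $\lambda'$ to $\lambda\in\g_0^*$. Then $\a^\lambda=\g'$, so $\h$ is a polarization of $\g$ at $\lambda$. By \eqref{eq:ann}, $P=I(\lambda)$.

Otherwise, for every $\a$ the whole module $M$ has type $\mu$. Then $\a\cap\ker\mu\subseteq P\cap\g=0$. So every abelian ideal is central, even and of dimension at most one, and Lemma \ref{lema:terminal} applies. Moreover, $P$ contains $z-\lambda(z)$ for some $\lambda$ with $\lambda(z)\neq0$. The quotient of $\U(\g)$ by this element is $k$ or $k[c]/(c^2-\lambda(z)/2)$, and both are simple super algebras. Hence $P=I(\lambda)$.
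\end{proof}

\subsection{Restriction to the even part and injectivity}\label{subsec:flag}

Fix a flag $0=V_0\subset V_1\subset\dots\subset V_n=\g_1$ of $\g_0$-submodules with $\dim V_j=j$. Let $\alpha_j\in X$ be the weight of $V_j/V_{j-1}$. Let $B_\lambda$ be the symmetric form $\lambda([\,,])$ on $\g_1$, and define the $G$-invariant functions
\[ d_j(\lambda)=\rk(B_\lambda|_{V_j})-\rk(B_\lambda|_{V_{j-1}})\in\{0,1,2\}. \]
For $J\subseteq\{1,\dots,n\}$ we put
\[ S_J=\Big\{\tfrac12\sum_{j\in J}\epsilon_j\alpha_j:\epsilon_j=\pm1\Big\},\qquad
S(\lambda)=S_{\{j\,:\,d_j(\lambda)=2\}}, \]
with $S_\emptyset=\{0\}$. The first statement below is \cite[Lemma 2.1]{Ser99}.

\begin{lema}\label{lema:weights}
\begin{itemize}
\item[(i)] $\alpha_j$ is a character of the subalgebra $\g_0\oplus V_j$. Hence $d_i(\lambda+t\alpha_j)=d_i(\lambda)$ for $i\leq j$ and $t\in k$.
\item[(ii)] If $d_j(\lambda)=1$, then $\alpha_j\in X_\lambda$.
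\item[(iii)] Apart from zero weights, the weights of $\g_0^\lambda$ on $\g_1/\g_1^\lambda$, counted with multiplicity, are the restrictions of $\alpha_j$ and $-\alpha_j$ for the $j$ with $d_j(\lambda)=2$.
\end{itemize}
\end{lema}
\begin{proof}
(i) For $y\in V_j\setminus V_{j-1}$, the identity $[[y,y],y]=0$ gives $\alpha_j([y,y])=0$. By density this holds for all $y\in V_j$, so $\alpha_j([V_j,V_j])=0$.

(ii), (iii) The form $B_\lambda$ is invariant under $\g_0^\lambda$. Let $K_j$ be its kernel on $V_j$. We compare the $\g_0^\lambda$-modules $V_j/K_j$ and $V_{j-1}/K_{j-1}$. If $K_j\not\subseteq V_{j-1}$, they are isomorphic and $d_j(\lambda)=0$. Otherwise, let $K$ be the orthogonal of $V_{j-1}$ in $V_j$. Then $K/K_j$ is a line dual to $V_j/V_{j-1}$.

If $K\subseteq V_{j-1}$, then $K_{j-1}=K$ and $d_j(\lambda)=2$, and the two new weights are $\pm\alpha_j$. If not, then $K_{j-1}=K_j$ and $d_j(\lambda)=1$. In this last case $V_j/V_{j-1}\simeq K/K_j$ is self-dual. So the new weight $\alpha_j$ vanishes on $\g_0^\lambda$, and $\alpha_j\in X_\lambda$ by Lemma \ref{lema:center}.
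\end{proof}

The ideals $I_0(\lambda+\chi)$, $\chi\in X$, are images of one another under automorphisms of the noetherian ring $R$. Hence none of them strictly contains another.

\begin{prop}\label{prop:res}
The minimal primes of $R$ over $I(\lambda)\cap R$ are the ideals $I_0(\lambda+\chi)$ with $\chi\in S(\lambda)$.
\end{prop}
\begin{proof}
Let $\h$ be a polarization at $\lambda$. The weights of $\h_0$ on $\g_1/\h_1$ are the restrictions of some $\beta_1,\dots,\beta_r$ among the $\alpha_j$. Put $A=\{\frac12\sum_i\epsilon_i\beta_i:\epsilon_i=\pm1\}$. On $\h_0$ we have $\theta_{\g,\h}=\theta_{\g_0,\h_0}-\frac12\sum_i\beta_i$. By Lemma \ref{lema:filt} and Lie's theorem, $\tind(\lambda|_\h,\g)$ has a finite filtration over $\g_0$ whose factors are the modules $\tind((\lambda+\chi)|_{\h_0},\g_0)$ with $\chi\in A$. Since $\h_0$ is a polarization of $\g_0$ at $\lambda+\chi$, these have annihilators $I_0(\lambda+\chi)$. Thus $I(\lambda)\cap R$ lies between a product of these ideals and their intersection, and they are its minimal primes.

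It remains to see that $A$ and $S(\lambda)$ agree modulo $X_\lambda$. Let $\h_1^\perp$ be the orthogonal of $\h_1$ in $\g_1$. As modules over $\g_0^\lambda\subseteq\h_0$, the spaces $\h_1/\g_1^\lambda$ and $\g_1/\h_1^\perp$ are dual, and $\h_1^\perp/\h_1$ is self-dual of dimension at most one. So, apart from zero weights, the weights on $\g_1/\g_1^\lambda$ are the restrictions of the $\pm\beta_i$. By Lemma \ref{lema:weights}, $A$ and $S(\lambda)$ have the same restrictions to $\g_0^\lambda$. We conclude by Lemma \ref{lema:center}(i).
\end{proof}

\begin{teo}\label{teo:bij}
We have $I(\lambda)=I(\mu)$ if and only if $\mu\in G\lambda$. Consequently $I:\g_0^*/\Ad\to\Prim(\U(\g))$ is a bijection.
\end{teo}
\begin{proof}
If $I(\lambda)=I(\mu)$, then Proposition \ref{prop:res} and Theorem \ref{teo:even} give $G\lambda+S(\lambda)=G\mu+S(\mu)$. By Lemma \ref{lema:center}(ii), $\mu\in G\lambda$. The converse was noted above, and surjectivity is Theorem \ref{teo:surj}.
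\end{proof}

\begin{rem}
For nilpotent $\g$, the quotient $\U(\g)/I(\lambda)$ is the tensor product of a Weyl algebra and a Clifford algebra on $\rk B_\lambda$ generators \cite{BM90,Her10}. For solvable $\g$ the Clifford factor need not split off. Take even $t,z$ and odd $c$ with $[t,c]=c$, $[c,c]=z$ and $[t,z]=2z$. If $\lambda(z)\neq0$, then $\rk B_\lambda=1$. The module $k[c]$ induced from the polarization $kt$ is faithful, so $I(\lambda)=0$. But $\U(\g)$ is an Ore extension of $k[c]$, so it has no zero divisors.
\end{rem}

\section{The Jacobson topology}\label{sec:top}

We now compare the topologies by adding the odd directions one at a time, starting from Theorem \ref{teo:even}. We keep the notation of Subsection \ref{subsec:flag}.

\subsection{Subalgebras of odd codimension one}

Assume $n\geq1$, and put $\k=\g_0\oplus V_{n-1}$, $\alpha=\alpha_n$ and $d=d_n$. By Lemma \ref{lema:weights}, $\alpha$ is a character of $\g$, and $d$ is invariant under translation by $k\alpha$. We write $I'$ and $S'$ for the analogues of $I$ and $S$ for $\k$. For a $\k$-module $N$, let $\Ind N=\tind(N,\g)$. Since $\theta_{\g,\k}=-\alpha/2$, there is an exact sequence of $\k$-modules
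\begin{equation}\label{eq:ses}
0\to N\otimes(-\alpha/2)\to\Ind N\to N\otimes(\alpha/2)\to0 .
\end{equation}
The dichotomy in the next lemma goes back, for finite dimensional modules, to Kac and Sergeev \cite[\S2]{Ser99}.

\begin{lema}\label{lema:step}
Let $M$ be a simple $\g$-module with annihilator $I(\lambda)$, and let $N$ be a simple $\k$-module with annihilator $I'(\lambda)$. The $\k$-module $M$ and the $\g$-module $\Ind N$ have length at most two.
\begin{itemize}
\item[(i)] If $d(\lambda)=0$ or $\alpha\in X_\lambda$, the composition factors of $M$ over $\k$ have annihilator $I'(\lambda)$. Otherwise $M$ is a nonsplit extension over $\k$, whose simple submodule and simple quotient have annihilators $I'(\lambda-\alpha/2)$ and $I'(\lambda+\alpha/2)$, respectively.
\item[(ii)] If $d(\lambda)=2$ or $\alpha\in X_\lambda$, the composition factors of $\Ind N$ have annihilator $I(\lambda)$. Otherwise $\Ind N$ is a nonsplit extension, whose simple submodule and simple quotient have annihilators $I(\lambda+\alpha/2)$ and $I(\lambda-\alpha/2)$, respectively.
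\end{itemize}
\end{lema}
\begin{proof}
By Lemma \ref{lema:finite}, $M$ has finite length over $\k$. Each simple $\k$-submodule, written as $N_1\otimes(-\alpha/2)$, gives a surjection $\Ind N_1\to M$. By \eqref{eq:ses} there are two possibilities:
\begin{itemize}
\item[(a)] $M$ is simple over $\k$, with annihilator $I'(\mu)$, say;
\item[(b)] $M\simeq\Ind N_1$ for each such $N_1$, where $\Ann N_1=I'(\mu)$, say.
\end{itemize}
Compute the minimal primes over $\Ann_RM$ by Proposition \ref{prop:res}, for $\g$ and for $\k$. We find that $G\lambda+S(\lambda)$ equals $G\mu+S'(\mu)$ in case (a), and $G\mu+S'(\mu)+\{\pm\alpha/2\}$ in case (b). By Lemma \ref{lema:center}, $\mu\in G\lambda$ in both cases. Moreover, modulo $X_\lambda$, the set $S(\lambda)$ equals $S'(\lambda)$ in case (a) and $S'(\lambda)+\{\pm\alpha/2\}$ in case (b).

Suppose $\alpha\notin X_\lambda$. Then these two finite sets differ modulo $X_\lambda$, and $d(\lambda)\neq1$ by Lemma \ref{lema:weights}. So (a) holds if $d(\lambda)=0$, and (b) holds if $d(\lambda)=2$. In case (b), every simple $\k$-submodule has annihilator $I'(\lambda-\alpha/2)\neq I'(\lambda+\alpha/2)$, so \eqref{eq:ses} does not split. If $\alpha\in X_\lambda$, then $I'(\lambda\pm\alpha/2)=I'(\lambda)$. This proves (i).

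If $\Ind N$ is simple, it falls under (b). Its annihilator is then $I(\lambda)$, and $d(\lambda)=2$ or $\alpha\in X_\lambda$. If it is not simple, it has two composition factors, and both fall under (a). By \eqref{eq:ses} their annihilators are $I(\lambda\pm\alpha/2)$, and $d(\lambda)=0$ or $\alpha\in X_\lambda$. Every simple quotient of $\Ind N$ receives a nonzero $\k$-linear map from $N\otimes(-\alpha/2)$, so it has annihilator $I(\lambda-\alpha/2)$. This proves (ii).
\end{proof}

We shall use nonsplitting as follows. Let $0\to E'\to E\to E''\to0$ be a nonsplit extension of simple modules, and let $K',K''$ be ideals. Then
\begin{equation}\label{eq:uni}
K'K''E=0\ \Longrightarrow\ K'E'=0\ \text{ or }\ K''E''=0 .
\end{equation}
Indeed, if $K''E''\neq0$, the submodule $K''E$ maps onto $E''$, so it equals $E$.

\begin{prop}\label{prop:step}
Let $Y\subseteq\g_0^*$ be a set on which $d$ has a constant value $e$. Put $P=\bigcap_{\lambda\in Y}I(\lambda)$, $Q=\bigcap_{\lambda\in Y}I'(\lambda)$, $C=\{\nu:I(\nu)\supseteq P\}$ and $C'=\{\nu:I'(\nu)\supseteq Q\}$. Let $\nu\in\g_0^*$.
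\begin{itemize}
\item[(i)] If $(e,d(\nu))=(2,0)$, then $\nu\in C$ if and only if at least one of $\nu\pm\alpha/2$ lies in $C'$.
\item[(ii)] If $(e,d(\nu))=(0,2)$ and $\alpha\notin X_\nu$, then $\nu\in C$ implies that both $\nu\pm\alpha/2$ lie in $C'$.
\item[(iii)] In all other cases, $\nu\in C$ if and only if $\nu\in C'$.
\end{itemize}
\end{prop}
\begin{proof}
Let $P_\pm$ and $Q_\pm$ be defined like $P$ and $Q$, using $Y\pm\alpha/2$. By \eqref{eq:twist}, $I(\nu)\supseteq P_\pm$ means $\nu\mp\alpha/2\in C$, and similarly for $Q_\pm$. For every $\lambda\in\g_0^*$, choose simple modules $M_\lambda$ and $N_\lambda$ with annihilators $I(\lambda)$ and $I'(\lambda)$. Applying \eqref{eq:ann} to $\bigoplus_{\lambda\in Y}N_\lambda$, we get:
\begin{quote}
$(*)$ if $\nu\in C'$, an ideal that kills $\Ind N_\lambda$ for all $\lambda\in Y$ also kills $\Ind N_\nu$.
\end{quote}
Below we use Lemma \ref{lema:step} repeatedly, together with the fact that $d(\lambda)=1$ implies $\alpha\in X_\lambda$.

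Suppose $e\geq1$. For $\lambda\in Y$, the composition factors of $\Ind N_\lambda$ have annihilator $I(\lambda)$. So $P^2$ kills $\Ind N_\lambda$. By \eqref{eq:ses} so does $Q_-Q_+$, whence $Q_-Q_+\subseteq P$.

If $\nu\in C'$, then $P$ kills the composition factors of $\Ind N_\nu$, by $(*)$. Thus $\nu\in C$ if $d(\nu)\geq1$, and both $\nu\pm\alpha/2$ lie in $C$ if $d(\nu)=0$. Conversely, let $\nu\in C$, so that $Q_-Q_+M_\nu=0$. If $d(\nu)=0$ or $\alpha\in X_\nu$, the prime ideal $I'(\nu)$ contains $Q_-$ or $Q_+$. Then one of $\nu\pm\alpha/2$ lies in $C'$, and for $\alpha\in X_\nu$ this says $\nu\in C'$. Otherwise \eqref{eq:uni} gives $I'(\nu-\alpha/2)\supseteq Q_-$ or $I'(\nu+\alpha/2)\supseteq Q_+$, and either inclusion says $\nu\in C'$.

This settles $d(\nu)\geq1$, and it proves the equivalence in (i) whenever $d(\nu)=0$. When $e=1$ we have $Q_\pm=Q$, and that equivalence reduces to (iii).

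Suppose now $e=0$. Then $Q^2\subseteq P$, and $P_+P_-$ kills $\Ind N_\lambda$ for all $\lambda\in Y$. If $\nu\in C$, then $Q$ kills the composition factors of $M_\nu$ over $\k$. This gives (ii) and one implication of (iii). For the other, let $\nu\in C'$, so that $P_+P_-$ kills $\Ind N_\nu$ by $(*)$. If $\alpha\in X_\nu$, then $I(\nu)=I(\nu\pm\alpha/2)$ contains $P_+$ or $P_-$, so $\nu\in C$. In the remaining case of (iii) we have $d(\nu)=0$ and $\alpha\notin X_\nu$. Then \eqref{eq:uni} gives $I(\nu+\alpha/2)\supseteq P_+$ or $I(\nu-\alpha/2)\supseteq P_-$, and again $\nu\in C$.
\end{proof}

\subsection{Closures}

For $\mathbf e=(e_1,\dots,e_n)\in\{0,1,2\}^n$, we define the \emph{stratum}
\[ \Omega_{\mathbf e}=\{\lambda\in\g_0^*:d_j(\lambda)=e_j\text{ for all }j\}. \]

\begin{teo}\label{teo:closure}
Let $Y\subseteq\Omega_{\mathbf e}$ be $G$-stable, with Zariski closure $\overline Y$ in $\g_0^*$. Given $\nu\in\g_0^*$, put
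\[ J=\{j:e_j=2,\ d_j(\nu)=0\},\qquad J'=\{j:e_j=0,\ d_j(\nu)=2,\ \alpha_j\notin X_\nu\}. \]
If $I(\nu)$ lies in the closure of $I(Y)$, then $\nu+S_{J'}\subseteq\overline Y+S_J$. If $J'=\emptyset$, then
\[ I(\nu)\in\overline{I(Y)}\iff\nu\in\overline Y+S_J . \]
\end{teo}
\begin{proof}
We use induction on $n$. For $n=0$ this is Theorem \ref{teo:even}. Let $n\geq1$. The points $\nu\pm\alpha_n/2$ have the same $d_1,\dots,d_n$ and the same space $X_\nu$ as $\nu$. So for all three points, the index sets attached to $\k$ are $J\setminus\{n\}$ and $J'\setminus\{n\}$. Now apply Proposition \ref{prop:step}, followed by the inductive hypothesis. Use part (i) if $n\in J$, part (ii) if $n\in J'$, and part (iii) otherwise.
\end{proof}

\begin{rem}
The necessary condition is not always sufficient when $J'\neq\emptyset$. Let $\g_0$ be abelian with basis $h,z_2,z_3$, and let $\g_1$ have basis $x_1,x_2,x_3$. The nonzero brackets are $[h,x_1]=-x_1$, $[h,x_i]=x_i$ and $[x_1,x_i]=z_i$, for $i=2,3$. Take $\nu=z_3^*$ and
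\[ Y=\{\lambda:\lambda(z_3)=1,\ \lambda(z_2)=\lambda(h)^2-1\neq0\}. \]
For the flag given by the order $x_1,x_2,x_3$ we have $J=\{2\}$ and $J'=\{3\}$. The condition holds, because $\nu\pm h^*\in\overline Y$. For the order $x_1,x_3,x_2$ we have $J=J'=\emptyset$. Since $\nu\notin\overline Y$, it follows that $I(\nu)\notin\overline{I(Y)}$.
\end{rem}

\subsection{Some consequences}

\begin{coro}\label{coro:strata}
The sets $\Omega_{\mathbf e}/\Ad$ and $I(\Omega_{\mathbf e})$ are locally closed, and $I$ restricts to a homeomorphism between them.
\end{coro}
\begin{proof}
If $\nu\in\Omega_{\mathbf e}$, then $J=J'=\emptyset$ in Theorem \ref{teo:closure}. This gives the homeomorphism. Order the strata lexicographically. To prove that they are locally closed, it suffices to show that the closure of a stratum, in either topology, meets no larger stratum.

For the Zariski topology this follows from the semicontinuity of $\rk(B_\lambda|_{V_j})$. Let $I(\nu)\in\overline{I(\Omega_{\mathbf e})}$ with $\nu\notin\Omega_{\mathbf e}$, and let $j$ be the first index with $d_j(\nu)\neq e_j$. Then $J,J'\subseteq\{j,\dots,n\}$, so $\overline{\Omega_{\mathbf e}}$ contains a point $\nu+\sum_{i\geq j}t_i\alpha_i$. By Lemma \ref{lema:weights}, this point has the same $d_1,\dots,d_j$ as $\nu$. Hence $d_j(\nu)<e_j$.
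\end{proof}

If $Z\subseteq\g_0^*$ is irreducible and closed, exactly one stratum meets it in a dense open subset, which we call $Z^\circ$.

\begin{coro}\label{coro:spec}
The map $Z\mapsto\bigcap_{\lambda\in Z^\circ}I(\lambda)$ is a bijection from the irreducible closed $\Ad$-stable subsets of $\g_0^*$ to the prime ideals of $\U(\g)$. In particular, the prime spectra of $\U(\g)$ and $\U(\g_0)$ are in bijection.
\end{coro}
\begin{proof}
Suppose a space is a finite disjoint union of locally closed pieces. Then taking closures is a bijection from the irreducible closed subsets of the pieces to those of the whole space. By Corollary \ref{coro:strata} and the connectedness of $\Ad$, the sets $Z$ therefore correspond to the irreducible closed subsets of $\Prim(\U(\g))$, through $Z\mapsto\overline{I(Z^\circ)}$.

It remains to see that every prime ideal $P$ is an intersection of primitive ones. The ungraded ring $\U(\g)$ is a Jacobson ring, being a finite extension of the noetherian Jacobson ring $R$ \cite{CS88}. So the semiprime ring $\U(\g)/P$ has zero Jacobson radical. In characteristic zero this radical equals the graded one \cite[Thm.~4.4]{CM84}.
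\end{proof}

\begin{coro}
Suppose that $\g_0^\lambda$ acts nilpotently on $\g_1/\g_1^\lambda$ for every $\lambda\in\g_0^*$. This holds, for instance, if $\g$ is nilpotent. Then $I$ is a homeomorphism.
\end{coro}
\begin{proof}
By Lemmas \ref{lema:weights} and \ref{lema:center}, $\alpha_j\in X_\lambda$ whenever $d_j(\lambda)=2$. In Theorem \ref{teo:closure} we thus have $J'=\emptyset$ and $\overline Y+S_J=\overline Y$. So $I$ respects closures of $G$-stable subsets of a stratum. Every $G$-stable set is a finite union of such subsets.
\end{proof}

Some hypothesis is needed in the last corollary, even for completely solvable $\g$, and no other choice of bijection would help.

\begin{ex}\label{ex:counter}
Let $\g_0$ have basis $h,t,z$ and let $\g_1$ have basis $x,y$, with nonzero brackets
\[ [t,z]=z,\qquad[h,x]=x,\qquad[h,y]=-y,\qquad[t,y]=y,\qquad[x,y]=z . \]
The coadjoint orbits are the points $\nu$ with $\nu(z)=0$, and the sets
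\[ O_a=\{\lambda:\lambda(h)=a,\ \lambda(z)\neq0\},\qquad a\in k. \]
The closures $\overline{O_a}=\{\lambda:\lambda(h)=a\}$ are pairwise disjoint. So each point of $\g_0^*/\Ad$ lies in the closure of at most one other point.

Take $V_1=kx$, so that $\alpha_2(h)=-1$. Then $O_a\subseteq\Omega_{(0,2)}$, and the points $\nu$ with $\nu(z)=0$ form $\Omega_{(0,0)}$. For such $\nu$, Theorem \ref{teo:closure} gives
\[ I(\nu)\supseteq I(O_a)\iff a=\nu(h)\pm\tfrac12 . \]
Thus $I(\nu)$ lies in the closures of two other points of $\Prim(\U(\g))$. Consequently, $\Prim(\U(\g))$ is homeomorphic neither to $\g_0^*/\Ad$ nor to $\Prim(\U(\g_0))$.
\end{ex}

\end{document}
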